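# Exact Feasible Regions of Gravitational Baryogenesis in Extended Proca-Nuevo Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when gravitational baryogenesis can work in minimally coupled Extended Proca-Nuevo (EPN) gravity. The coupling functions are left arbitrary, the background solves the field equations, and the charge obeys a rate equation. For the Ricci coupling $\partial_\mu R\,J^\mu/M_*^2$ and charge-violating operators of dimension five, six or seven, we obtain in closed form the largest baryon-to-entropy ratio that any stable model can generate. Every smaller value is realized by a stable model, so the feasible region in the cutoff and the decoupling temperature is known exactly. If $B-L$ is violated by the neutrino-mass operator, the Ricci coupling requires $M_*\lesssim2\times10^{11}$ GeV, which is below the temperature of the plasma. We then show that coupling the current to the norm of the vector field removes this obstruction. A polynomial EPN model, solved exactly and free of ghost and Laplacian instabilities, gives the observed ratio from the neutrino-mass operator alone, with $M_*$ above the temperature. As in earlier work on EPN baryogenesis, the current is treated as a spectator. Its backreaction on the new solution is estimated to be below $10^{-8}$.

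## 1. Introduction

The measured baryon-to-entropy ratio (BER) is $Y_{\rm obs}\simeq8.7\times10^{-11}$ [1]. Producing it dynamically normally requires the three conditions of Sakharov [2]. Cohen and Kaplan [3] observed that a time-dependent background, derivatively coupled to a current, biases the charge even in thermal equilibrium. In gravitational baryogenesis (GB), introduced by Davoudiasl et al. [4], this background is the Ricci scalar $R$.

Since $R$ vanishes for ideal radiation in general relativity (GR), GB has been examined in many modified theories. These include $f(R)$ [5], $f(T)$ [6], bumblebee [7] and four-dimensional Gauss-Bonnet gravity [8]. Such studies usually evaluate the equilibrium charge of a chosen model at a chosen temperature. Mandel [9] recently followed the freeze-out on viscous and reacting backgrounds in GR, used an integration by parts to find the sign of the yield, and bounded the yield by the supremum of the source. He also found a sharp bound for an entropy-driven source at a fixed freeze-out weight [10]. The backreaction of the Ricci coupling is studied in [11, 12].

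EPN gravity is a nonlinear theory of a massive vector field, constructed by de Rham, Garcia-Saenz, Heisenberg and Pozsgay [13] and tested against late-time data in [14, 15]. The closest work to ours is that of Sultan et al. [16]. They studied GB for one choice of EPN coupling functions and three assumed scale factors, and reported agreement with observation for vector scales $\Lambda$ up to $10^7$–$10^{10}$ GeV. Those scale factors do not solve the field equations of the model (Sec. 4.1), so the feasibility of GB in this theory has remained open.

We obtain two results.

1. For the Ricci coupling, we find the optimal bound on the BER over all stable choices of the coupling functions, Eq. (4.8). No bound on $\dot R$ is assumed, and the freeze-out weight varies with the expansion history.
2. For a coupling to $A_\mu A^\mu$, we give a stable exact solution and a two-sided bound on its BER, Eq. (4.19). It reaches $Y_{\rm obs}$ at cutoffs where no stable model with the Ricci coupling can.

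Several ingredients are known. The phantom behaviour of stable Proca condensates appears in [13, 17]. Baryogenesis from vector backgrounds was studied by Carroll and Shu [18]. Combining a chemical potential with the neutrino-mass operator follows Kusenko, Schmitz and Yanagida [19].

Section 2 gives the field equations and Sec. 3 the charge kinetics. The two results are derived in Sec. 4. Section 5 supplies the stability conditions and verifies them for the models constructed. Section 6 discusses the findings and their scope.

## 2. EPN Cosmology: Overview

We work with the special, minimally coupled, EPN theory of [13], whose background equations are the ones used in [16]. With $M=2.435\times10^{18}$ GeV the reduced Planck mass, the action is

$$
S=\int d^4x\sqrt{-g}\Big[\frac{M^2}{2}R-\frac14F_{\mu\nu}F^{\mu\nu}+\Lambda^4\mathcal L+\mathcal L_M\Big],\tag{2.1}
$$

$$
\mathcal L=a_0+a_1\mathcal L_1[\mathcal K]+d_1\frac{\mathcal L_1[\nabla A]}{\Lambda^2}
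+a_{2,X}\Big(\mathcal L_2[\mathcal K]-\frac{\mathcal L_2[\nabla A]}{\Lambda^4}\Big)
-\frac{a_{3,X}}6\Big(\mathcal L_3[\mathcal K]-\frac{\mathcal L_3[\nabla A]}{\Lambda^6}\Big).\tag{2.2}
$$

The coefficients are arbitrary smooth functions of $X=-A_\mu A^\mu/2\Lambda^2$, and $\mathcal L_j$ is $j!$ times the $j$th elementary symmetric polynomial. The tensor $\mathcal K=\sqrt{g^{-1}f}-1$ is built from

$$
f_{\mu\nu}=g_{\mu\nu}+\frac{2\nabla_{(\mu}A_{\nu)}}{\Lambda^2}+\frac{\nabla_\mu A^\rho\nabla_\nu A_\rho}{\Lambda^4}.
$$

Take a flat FRW metric with $H>0$, and $A_\mu dx^\mu=-\phi(t)dt$ with $\phi\ne0$. The branch $\phi=0$ is GR. When $\mathcal K$ appears we stay on its principal branch, $\Lambda^2+\dot\phi>0$ and $\Lambda^2+H\phi>0$, where $\mathcal K=\nabla A/\Lambda^2$. The background then involves only two functions, defined by

$$
P(\phi)=\Lambda^4a_0,\qquad W'(\phi)=\phi^2(a_{1,X}+d_{1,X}),\tag{2.3}
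$$

where a prime denotes $d/d\phi$. For a conserved fluid with density $\rho$ and enthalpy $h=\rho+p>0$, the field equations [13] read

$$
3M^2H^2=\rho+\rho_{\rm EPN},\qquad \rho_{\rm EPN}=-P,\tag{2.4}
$$

$$
P'+3HW'=0,\tag{2.5}
$$

$$
2M^2\dot H=W'\dot\phi-h.\tag{2.6}
$$

The last equation follows from the first two and fluid conservation.

Differentiating (2.5) and eliminating $\dot H$ gives

$$
D\dot\phi=\frac{3W'h}{2M^2},\qquad D\equiv P''+3HW''+\frac{3W'^2}{2M^2}.\tag{2.7}
$$

Section 5 shows that $D$ is the kinetic coefficient of the longitudinal mode. A stable background therefore has $D>0$, and

$$
\dot\rho_{\rm EPN}=3HW'\dot\phi=\frac{9HW'^2h}{2M^2D}\ge0.\tag{2.8}
$$

So the vector density never exceeded its present value. That value is less than $10^{-55}$ of the radiation density at $T>100$ GeV, and we neglect it. For every history that is stable up to the present, the radiation era then obeys

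$$
0<H\le H_{\rm GR}(T)\equiv\sqrt{\frac{\pi^2g_*}{90}}\,\frac{T^2}{M}.\tag{2.9}
$$

The vector density can still be large and negative, and (2.9) places no restriction on $\dot R$.

## 3. Gravitational Baryogenesis: General Scenario

Let $J^\mu$ be the current of $B-L$, or of another charge that survives as baryon number. The interaction

$$
\frac1{M_*^2}\int d^4x\sqrt{-g}\,(\partial_\mu\mathcal I)J^\mu\tag{3.1}
$$

acts as a chemical potential. In linear response the BER $Y=n_B/s$ obeys [9, 19]

$$
\dot Y=-\Gamma(Y-Y_{\rm eq}),\qquad Y_{\rm eq}=-\frac{\kappa\,\dot{\mathcal I}}{M_*^2T},\qquad\kappa=\frac{15g_b}{4\pi^2g_*}.\tag{3.2}
$$

The sign convention is that of [16]. The effective weight $g_b$ includes the sphaleron conversion factor. As in [4, 16], the term (3.1) is omitted from the background equations. The plasma is ideal radiation with constant $g_*$, so $T\propto1/a$, and we extend this era to $T\to0$ when computing the frozen charge. Numerical values use $g_*=106.75$ and $g_b=1$.

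An operator of dimension $d$ gives $\Gamma\propto T^n$ with $n=2d-7$. We define $T_D$ and $H_D$ by

$$
\Gamma(T_D)=H_{\rm GR}(T_D)\equiv H_D,
$$

so that both are independent of the vector field. For the dimension-five neutrino-mass (Weinberg) operator, $n=3$, and the measured mass splittings give $T_D\sim10^{13}$ GeV [19].

We use the variables

$$
x=\frac T{T_D},\qquad u=\frac H{H_{\rm GR}},\qquad\nu=n-2,\qquad z=x^\nu,
$$

and the reference ratio

$$
Y_0=\frac{6\kappa H_D^3}{M_*^2T_D}=5.92\times10^{9}\,g_b\Big(\frac{T_D}{10^{13}\,{\rm GeV}}\Big)^5\Big(\frac{\rm GeV}{M_*}\Big)^2.\tag{3.3}
$$

The washout remaining below temperature $T$ is

$$
\tau(x)=\int_t^\infty\Gamma\,dt=\int_0^x\frac zu\,\frac{dx}x.\tag{3.4}
$$

The radiation era starts at $x=x_i$, and a subscript $i$ denotes values there. We assume that the reactions decouple, so that $\tau$ is finite, and that $R$ stays bounded at late times.

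## 4. Gravitational Baryogenesis in EPN Gravity

We first revisit the model of [16], then treat arbitrary coupling functions with $\mathcal I=R$, and finally change the invariant $\mathcal I$.

### 4.1. Dark Energy Model

The model of [16] has

$$
\rho_{\rm EPN}=12^{1/3}c_m^{2/3}\Lambda^4\Big(\frac{\Lambda^4}{M^2H^2}\Big)^{1/3},\qquad c_m\sim1.
$$

By (2.4), $\rho$ is an increasing function of $H$, so $\dot H<0$. This excludes the scale factors $1+e^{\lambda t}$ and $e^{\alpha t+\beta t^2}$, which have $\dot H>0$ for the parameters used there. A power law $t^p$ would require $\rho=3M^2p^2t^{-2}-{\rm const}\cdot t^{2/3}$, which no mixture of radiation and dust satisfies.

Moreover, $\rho\ge0$ implies $H\ge(4/9)^{1/8}c_m^{1/4}\Lambda^2/M$. For $\Lambda=1.2\times10^7$ GeV, the Hubble rate never falls below about $5\times10^{-5}$ GeV, so the standard nucleosynthesis epoch is never reached.

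On the true radiation solution, $\Omega=\rho_{\rm EPN}/3M^2H^2\propto H^{-8/3}$. Differentiating (2.4) and using $R=6(\dot H+2H^2)$, we find

$$
\frac{\dot H}{H^2}=-\frac{6(1-\Omega)}{3+\Omega},\qquad R=\frac{48H^2\Omega}{3+\Omega},\qquad\dot R=\frac{576H^3\Omega(1-\Omega)^2}{(3+\Omega)^3}.\tag{4.1}
$$

Normalizing to $\Omega\simeq0.7$ today gives $|Y_{\rm eq}|\sim10^{-157}$ at $T=M_*=2\times10^{16}$ GeV. Other coupling functions are therefore needed.

### 4.2. Ricci Coupling with Arbitrary Coupling Functions

**Exact form of the BER.** In this paragraph time is measured in units of $1/H_D$. Put

$$
\mathcal H=\frac H{H_D}=ux^2,\qquad r=\dot{\mathcal H}+2\mathcal H^2,\qquad y=-\frac Y{Y_0}.
$$

Then $\dot x=-\mathcal Hx$, and (3.2) becomes $\dot y+x^ny=x^{n-1}\dot r$. Define

$$
\tilde y=y-x^{n-1}(r+z_0\mathcal H^2)+x^{2n-1}\mathcal H,\qquad z_0=\frac{n-1}2.\tag{4.2}
$$

On differentiating, all terms containing $\dot r$ or $\dot{\mathcal H}$ cancel. What remains is

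$$
\dot{\tilde y}+x^n\tilde y=\mathcal H\,x^{n+3}Q(z,u),\qquad Q(z,u)=z^2-k_1zu+k_2u^2,\tag{4.3}
$$

with $k_1=(5n+1)/2$ and $k_2=(n-1)(n+3)/2$. Since $\tilde y-y\to0$ at late times, the final BER is

$$
Y_\infty=Y_{\rm gen}-Y_0e^{-\tau_i}\tilde y_i,\qquad Y_{\rm gen}=-Y_0I,\qquad I=\int_0^{x_i}e^{-\tau}x^{n+3}Q(z,u)\frac{dx}x.\tag{4.4}
$$

The term in $\tilde y_i$ is the memory of the initial state. It is erased when the reactions start deep in equilibrium, as GB assumes. The generated part $Y_{\rm gen}$ contains no derivative of $H$, which is why (2.9) suffices to bound it.

**Statement of the bound.** Introduce

$$
w(z)=e^{-z/\nu}z^{(n+3)/\nu},\qquad\Psi(z)=(z-z_0)\,w(z),\qquad\Delta=\tau-\frac z\nu.\tag{4.5}
$$

These satisfy

$$
\frac{d\Psi}{d\ln x}=-wQ(z,1),\qquad\frac{d\Delta}{d\ln x}=\frac{z(1-u)}u\ge0,\qquad\Delta(0)=0.\tag{4.6}
$$

Hence $\Psi$ takes its maximum at the larger root $z_+$ of $Q(z,1)$:

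$$
C_n=\Psi(z_+),\qquad z_+=\frac{5n+1+\sqrt{17n^2-6n+25}}4.\tag{4.7}
$$

> **Result I.** For $n=3,5,7$, every history obeying (2.9), and hence every stable model (2.1), satisfies
> $$|Y_{\rm gen}|\le C_nY_0.\tag{4.8}$$
> Conversely, each value in $(0,C_nY_0)$ is generated by a stable exact solution of some model (2.1), with an arbitrarily small memory term.

For the Weinberg operator, $C_3=(3+\sqrt{10})(4+\sqrt{10})^6e^{-4-\sqrt{10}}\simeq644.9$. The constants used in the proof are listed in Table I.

**TABLE I.** Constants in the bound. The last three columns are defined below and are rounded upward.

| $d$ | $n$ | $k_1$ | $k_2$ | $z_+$ | $C_n$ | $L_n$ | $E_n$ | $U_n$ |
|---|---|---|---|---|---|---|---|---|
| 5 | 3 | 8 | 6 | $4+\sqrt{10}$ | 644.9 | 20.4 | 4 | 481 |
| 6 | 5 | 13 | 16 | $(13+\sqrt{105})/2$ | 138.5 | 63.3 | 12.39 | 120 |
| 7 | 7 | 18 | 30 | $9+\sqrt{51}$ | 135.7 | 103 | 25.85 | 133 |

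**Proof that $I\ge-C_n$.** The integrand of $I$ with respect to $\ln x$ is $e^{-\Delta}wQ(z,u)$. Let $\Phi=C_n-\Psi\ge0$ for $z\le z_+$, and $\Phi=0$ beyond. We claim that

$$
e^{-\Delta}wQ(z,u)\ge\frac{d}{d\ln x}\big(e^{-\Delta}\Phi\big).\tag{4.9}
$$

For $z\ge z_+$ this holds because $Q(z,u)=u^2Q(z/u,1)\ge0$. For $z<z_+$, Eq. (4.6) shows that the left side minus the right side equals

$$
e^{-\Delta}(1-u)\Big[w\big(k_1z-k_2(1+u)\big)+\frac{z\Phi}u\Big].
$$

The square bracket is at least $w(k_1z-2k_2)+z\Phi$, which is nonnegative for $z\ge z_1\equiv2k_2/k_1$.

For $z<z_1$, note that $z_1<5<k_1$ and that $w/z$ increases on $(0,5)$. Therefore

$$
w(k_1z-2k_2)+z\Phi=zC_n-w\big[2k_2-z(k_1+z_0-z)\big]\ge zC_n-2k_2w\ge z(C_n-L_n),
$$

where $L_n=k_1w(z_1)$. Table I gives $L_n<C_n$, which proves (4.9). Integration yields $I\ge e^{-\Delta_i}\Phi_i-C_n\ge-C_n$.

**Proof that $I<C_n$.** For $z\le z_0$, convexity in $u$ gives

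$$
Q(z,u)\le\max\{z^2,Q(z,1)\}\le k_2.
$$

For $z\ge z_0$, Eq. (4.6) gives

$$
e^{-\Delta}wQ(z,u)+\frac{d(e^{-\Delta}\Psi)}{d\ln x}
=e^{-\Delta}w\,(1-u)\Big[k_1z-k_2(1+u)-\frac{z(z-z_0)}u\Big].\tag{4.10}
$$

Drop the term $-k_2u$ and maximize the bracket over $z\ge z_0$. If $u\le z_0/k_1$, the maximum is at $z_0$ and equals $k_1z_0-k_2$, which is $2$, $10$ or $24$ in the three cases. Otherwise the maximum is

$$
\frac{(k_1u+z_0)^2}{4u}-k_2\le\frac{k_1^2u}4+\frac{3k_1z_0}4-k_2.
$$

Multiplying by $1-u$ and maximizing over $u$, we find in both cases that (4.10) is at most $E_nw$, where

$$
E_n=\frac1{k_1^2}\Big(\frac{k_1^2}4+\frac{3k_1z_0}4-k_2\Big)^2<k_2.
$$

Now integrate, using $\Psi(z_0)=0$ and $\Psi\ge0$ beyond $z_0$, together with $w\le x^{n+3}$ below $z_0$. With $\Gamma_E$ denoting Euler's gamma function,

$$
I\le U_n\equiv E_n\,\nu^{5/\nu}\,\Gamma_E\Big(1+\frac5\nu\Big)+\frac{k_2-E_n}{n+3}\,z_0^{(n+3)/\nu}.\tag{4.11}
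$$

Table I gives $U_n<C_n$, which completes the proof of (4.8).

**Proof of the converse.** Fix $x_i=z_+^{1/\nu}+1$ and $Y_i=0$. Let $z_c=x_c^\nu\in[z_0,z_+]$ and $0<\epsilon<1/2$. Choose $u$ to be a smooth nonincreasing function of $x-x_c$, equal to $1-\epsilon$ for $x\le x_c$ and to $\epsilon$ for $x\ge x_c+\epsilon$.

With a constant $\eta>0$, define the coupling functions parametrically by

$$
\phi=\eta Mx,\qquad P=(1-u^2)\rho,\qquad W'=-\frac{P'}{3uH_{\rm GR}},\qquad a_1=a_2=a_3=0.\tag{4.12}
$$

Equation (2.3) then fixes $a_0$ and $d_1$, and $H=uH_{\rm GR}$ solves (2.4) and (2.5) exactly. Section 5 shows that this solution is stable for small $\eta$.

As $\epsilon\to0$, we have $\tau\to z/\nu$ for $x<x_c$ and $\tau\to\infty$ for $x>x_c$. The memory term vanishes in this limit, and dominated convergence gives $I\to-\Psi(z_c)$. This limit is $0$ at $z_c=z_0$ and $-C_n$ at $z_c=z_+$. At fixed $\epsilon$, $I$ is continuous in $x_c$. Any prescribed value in $(-C_n,0)$ is therefore attained for all sufficiently small $\epsilon$. This proves Result I.

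**Feasible region.** Apart from the boundary itself, some stable model generates the observed BER if and only if

$$
M_*^2<\frac{6\kappa C_nH_D^3}{Y_{\rm obs}T_D}.\tag{4.13}
$$

Reversing the sign of (3.1) does not enlarge this region. Table II gives its numerical form.

**TABLE II.** Feasible region of the Ricci coupling, in GeV, with $T_{13}=T_D/10^{13}$ GeV.

| $d$ | Upper limit on $M_*$ | Least $T_D$ with $M_*\ge T_D$ | Least $T_D$ with $M_*=M$ |
|---|---|---|---|
| 5 | $2.1\times10^{11}\,T_{13}^{5/2}$ | $1.3\times10^{14}$ | $6.7\times10^{15}$ |
| 6 | $9.7\times10^{10}\,T_{13}^{5/2}$ | $2.2\times10^{14}$ | $9.1\times10^{15}$ |
| 7 | $9.6\times10^{10}\,T_{13}^{5/2}$ | $2.2\times10^{14}$ | $9.2\times10^{15}$ |

The value $T_D=2\times10^{16}$ GeV adopted in [16] is thus feasible for $M_*=M$, but with different coupling functions, such as (4.12).

The Weinberg operator is not feasible. For $T_D=10^{13}$ GeV and $M_*\ge T_D$, Eq. (4.8) gives $|Y_{\rm gen}|<4\times10^{-14}$.

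This exclusion does not depend on starting in equilibrium. Suppose only that $Y_i=0$ and $|R_i|\le12H_{\rm GR}^2(T_i)$. Then

$$
|e^{-\tau_i}\tilde y_i|\le e^{-x_i}x_i^6(x_i+3)<1100
$$

for every $x_i$, so $|Y_\infty|<1750\,Y_0$. For $M_*\ge T_D$ this is below $Y_{\rm obs}/20$, even with $T_D=2\times10^{13}$ GeV and $g_b=5$.

### 4.3. Vector Norm Coupling in a Polynomial Model

The constraint (2.5) ties $\phi$ to the expansion rate. EPN gravity therefore has a second invariant that follows the geometry,

$$
\mathcal I=\Lambda^2X=-\tfrac12A_\mu A^\mu=\tfrac12\phi^2.\tag{4.14}
$$

It has the same mass dimension as $R$, so (3.1) is again an operator of dimension six. Consider

$$
a_0=\frac\lambda2\Big(X-\frac{v^2}{2\Lambda^2}\Big)^2,\qquad a_1+d_1=-\beta X,\qquad c\equiv\frac\beta{\sqrt\lambda},\tag{4.15}
$$

with positive constants $\lambda$, $\beta$ and $v$. This combines the cubic vector Galileon [20] with a potential of the gauged ghost condensate type [21]. A constant added to $a_0$ can supply the present dark energy.

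**Exact background.** Here $P=\lambda(\phi^2-v^2)^2/8$ and $W'=-\beta\phi^2$. The constraint becomes $\lambda(\phi^2-v^2)=6\beta H\phi$. For $\phi>0$, Eqs. (2.4) and (2.5) are solved by

$$
\phi=v\big(\sigma+\sqrt{1+\sigma^2}\big),\qquad\sigma=\frac{3\beta H}{\lambda v},\qquad\rho=3H^2\Big(M^2+\frac32c^2\phi^2\Big).\tag{4.16}
$$

The last expression increases from $0$ to $\infty$ with $H$. Each $\rho$ thus determines a unique $H$ and $\phi$, and the vector needs no initial condition. As the universe cools, $\phi$ decreases to $v$ and

$$
u=\Big(1+\frac{3c^2\phi^2}{2M^2}\Big)^{-1/2}\tag{4.17}
$$

increases.

**The BER.** Take the Weinberg operator and $Y_i=0$. Put $\xi=\sqrt u\,x$ and $\sigma_D=3\beta H_D/\lambda v$, so that $\sigma=\sigma_D\xi^2$. From (4.16), $d\mathcal I=v^2j(\sigma)\,d\sigma$, where

$$
j(\sigma)=2\sigma+\frac{1+2\sigma^2}{\sqrt{1+\sigma^2}},\qquad\max\{1,4\sigma\}\le j(\sigma)\le1+4\sigma.
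$$

Integrating (3.2) gives

$$
\frac{Y_\infty}{Y_0}=\frac1{6H_D^2}\int_{v^2/2}^{\mathcal I_i}x^2e^{-\tau}d\mathcal I=\frac{3c^2}{\lambda\sigma_D}\int_0^{\xi_i}\frac{\xi^3}u\,e^{-\tau}j(\sigma_D\xi^2)\,d\xi.\tag{4.18}
$$

The integrand is positive, so the sign is that of a baryon excess.

Since $u_i\le u\le1$, Eq. (3.4) gives $\xi\le\tau\le u_i^{-3/2}\xi$. For an upper bound, use $\tau\ge\xi$, $u\ge u_i$ and $\xi_i\le x_i$. For a lower bound, use $u\le1$ and change the variable to $u_i^{-3/2}\xi$. The new upper limit is $x_i/u_i\ge x_i$. The rescaling costs a factor $u_i^6$ for the power $\xi^3$ and $u_i^9$ for the power $\xi^5$. With $\gamma$ denoting the lower incomplete gamma function, this gives the following.

> **Result II.** For every initial temperature, the model (4.14), (4.15) with the Weinberg operator yields
> $$u_i^{9}\max\{S_1,S_2\}\le\frac{\lambda}{c^2}\,\frac{Y_\infty}{Y_0}\le\frac{S_1+S_2}{u_i},\qquad S_1=\frac{3\gamma(4,x_i)}{\sigma_D},\quad S_2=12\gamma(6,x_i).\tag{4.19}$$
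> If $c\ge1$ and $\phi_i\le M$, the background is stable at all later times for every choice of Proca-Nuevo terms with $0<q_E\le1$ and $q_B>0$.

The coefficients $q_E$ and $q_B$ are defined in Sec. 5, where the stability statement is proved. The factor $c^2/\lambda$ is what evades (4.8). It can be large while the expansion stays close to that of GR.

**Examples.** Table III evaluates (4.19) for

$$
T_D=10^{13}\ {\rm GeV},\qquad T_i=5\times10^{13}\ {\rm GeV},\qquad v=3\times10^{15}\ {\rm GeV},\qquad c^2=1.01,
$$

with $a_1=a_2=a_3=0$. Here $S_1=13.23/\sigma_D$ and $S_2=553.0$.

**TABLE III.** BER of the polynomial model, compared with the limit on the Ricci coupling at the same cutoff.

| Case | $M_*$ (GeV) | $\lambda$ | $\sigma_D$ | $u_i^{-2}-1$ | $10^{11}\,Y_\infty$ | $C_3Y_0$ |
|---|---|---|---|---|---|---|
| A | $5\times10^{14}$ | $6.6\times10^{-4}$ | $5.50\times10^{-6}$ | $2.3\times10^{-6}$ | 8.72–8.74 | $1.5\times10^{-17}$ |
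| B | $2.435\times10^{18}$ | $6.4\times10^{-15}$ | $1.77$ | $<0.018$ | 8.0–9.0 | $6.4\times10^{-25}$ |

In case B, the lower bound exceeds $Y_{\rm obs}$ at $\lambda=5.6\times10^{-15}$, and the upper bound is below $Y_{\rm obs}$ at $\lambda=7\times10^{-15}$. By continuity, the observed value is attained in between.

**Consistency estimates.** The following are order-of-magnitude checks and are not part of Result II.

*Backreaction.* The interaction adds a term of size $\phi s|\dot Y|/M_*^2$ to (2.5). This changes $\mathcal I-v^2/2$ by a fraction of order $s|\dot Y|/(\beta M_*^2H\phi)$. With $|\dot Y|\lesssim\Gamma Y_{\rm eq}(T_i)$, the fraction is below $10^{-8}$ in both cases. Feeding (3.2) back into the constraint also produces a formal runaway, with rate of order $\lambda M_*^4/\Gamma T^2\gtrsim10^{18}$ GeV. This lies far outside the frequency range of a thermal rate equation.

*Strong coupling.* The cubic interaction of the longitudinal mode is suppressed by the scale $\sqrt D/\beta^{1/3}$. In case A this is about $3\times10^{14}$ GeV, so both it and $M_*$ exceed $T_i$. In case B it lies between $H$ and $T$ during freeze-out. There the classical background is under control, but vector quanta of thermal energy require an ultraviolet completion.

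*Late times.* Eliminating $\phi^2-v^2$ at low energy leaves $-\frac14F^2-\frac12c^2(\nabla\cdot A)^2$ with $A^2=-v^2$. This is Einstein-aether theory with

$$
c_{13}=0,\qquad c_{14}=\frac{v^2}{M^2}=1.5\times10^{-6},\qquad c_2=c^2c_{14}.
$$

Its preferred-frame parameters are $\alpha_1=-4c_{14}\simeq-6\times10^{-6}$ and $\alpha_2\simeq-\frac12c_{14}(1-c^{-2})\simeq-8\times10^{-9}$. These respect the limits $|\alpha_1|\lesssim10^{-5}$ and $|\alpha_2|\lesssim10^{-7}$ [22, 23].

## 5. Stability Analysis

We call a background stable if all short-wavelength modes of (2.1) have positive kinetic and gradient terms. These conditions must be read from the quadratic action, since the ratio $\dot p/\dot\rho$ does not give the speed of the vector modes. They were obtained in [13], and for generalized Proca theory in [17]. We rederive them in the form needed above, using the unitary-gauge method (see [24]).

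**Proca-Nuevo terms.** The difference $\mathcal L_j[\mathcal K]-\mathcal L_j[\nabla A/\Lambda^2]$ vanishes when $\nabla A$ is symmetric. It is also unchanged by transposing $\nabla A$, because transposition preserves the eigenvalues of $g^{-1}f$. It is therefore of second order in $F_{\mu\nu}$.

Since $F_{\mu\nu}=0$ on the background, isotropy and parity show that these differences only change the Maxwell term of the quadratic action, to $\frac12(q_E\mathbf E^2-q_B\mathbf B^2)$. For example, when $a_2=a_3=0$,

$$
q_E=1-\frac{a_1}{2+(\dot\phi+H\phi)/\Lambda^2},\qquad q_B=1-\frac{a_1}{2+2H\phi/\Lambda^2}.\tag{5.1}
$$

Transverse vector modes are stable when $q_E,q_B>0$. Tensor modes are those of GR.

**Scalar modes.** Choose the time coordinate so that $A_i=0$, and let $K$ and $\Sigma_{ij}$ be the trace and the shear of the extrinsic curvature. Integrating the term in $\nabla\cdot A$ by parts, the gravitational and vector Lagrangian becomes

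$$
N\sqrt\gamma\Big[\ell+\frac{M^2}2\big({}^{(3)}\!R+\Sigma_{ij}\Sigma^{ij}\big)+\frac{q_E}{2N^2}\gamma^{ij}\partial_i(N\phi)\partial_j(N\phi)\Big],\qquad\ell=-\frac{M^2}3K^2+WK+P.\tag{5.2}
$$

Set

$$
N=1+\alpha,\qquad N_i=\partial_i\psi,\qquad\gamma_{ij}=a^2e^{2\zeta}\delta_{ij},\qquad\delta\phi=\phi(\chi-\alpha),\qquad b=\frac{\nabla^2\psi}{a^2}.
$$

Then $\delta K=3\dot\zeta-3H\alpha-b$ and $\Sigma_{ij}\Sigma^{ij}=2b^2/3$. We describe the fluid, of sound speed $c_f$, by a velocity potential whose perturbation is a time shift $V$.

The background equations read $\ell-K\ell_K=\rho$, $\ell_\phi=0$ and $d\ell_K/dt=h$. After an integration by parts, the zeroth- and first-order Taylor terms of $\ell$ therefore contribute $\sqrt\gamma(N\rho-h)$. Adding the fluid Lagrangian $N\sqrt\gamma\,p$ gives, at wave number $k$,

$$
\begin{aligned}
\frac{L_2}{a^3}={}&\frac{M^2}3(b^2-\delta K^2)+W'\delta K\,\delta\phi+\frac12(P''+3HW'')\delta\phi^2\\
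&-hV(3\dot\zeta-b)+\frac h{2c_f^2}\big(\dot V-3c_f^2HV-\alpha\big)^2\\
&+\frac{k^2}{a^2}\Big[M^2(\zeta^2+2\alpha\zeta)+\frac{q_E\phi^2}2\chi^2-\frac h2V^2\Big].
\end{aligned}\tag{5.3}
$$

Define

$$
\omega=\frac{\phi W'}{2M^2},\qquad\Theta=H-\omega,\qquad Z=\dot\zeta-\Theta\alpha-\omega\chi.
$$

The first line of (5.3) equals $-3M^2Z^2+2M^2Zb+\frac12D\,\delta\phi^2$. Thus $b$ is a Lagrange multiplier, and it imposes

$$
\Theta\alpha=\dot\zeta-\omega\chi+\frac{hV}{2M^2}.
$$

At large $k$, the remaining auxiliary field is $\chi=2M^2\omega\zeta/(q_E\phi^2\Theta)$. Substitute these relations and integrate the term $k^2\zeta\dot\zeta$ by parts. With $\varpi=\zeta/\Theta$ and $\tilde V=V-\varpi$, the leading terms are

$$
L_2=\frac{a^3}2\Big[D\phi^2\dot\varpi^2-G\frac{k^2}{a^2}\varpi^2+\frac h{c_f^2}\dot{\tilde V}^2-h\frac{k^2}{a^2}\tilde V^2\Big].\tag{5.4}
$$

Here $G=2M^2(H\Theta-\Theta^2-\dot\Theta)-h+W'^2/q_E$. Using (2.6), this is

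$$
G=H\phi W'+\phi\dot\phi W''-\frac{\phi^2W'^2}{2M^2}+\frac{W'^2}{q_E}.\tag{5.5}
$$

The stability conditions and the squared speed of sound are therefore

$$
q_E>0,\qquad q_B>0,\qquad D>0,\qquad G>0,\qquad c_s^2=\frac G{D\phi^2}.\tag{5.6}
$$

They do not contain $\Theta$, and we impose them also where $\Theta=0$. Both families below have $W'<0$, so $\Theta>0$ for them. As a check, the limit $q_E\to\infty$ reproduces the coefficients of kinetic gravity braiding [25].

**The extremal models (4.12).** Here $q_E=q_B=1$ and $\dot\phi=-H\phi$. Since $u<1$ is nonincreasing in $x$, we have $P'>0$, and so $\Xi\equiv-\phi W'>0$. Equations (2.7) and (5.5) give

$$
D\phi^2=\frac{3h\,\Xi}{2M^2H}>0,\qquad G=\frac{\Xi^2}{M^2}\Big(\frac1{\eta^2x^2}-\frac12\Big)-(\dot\Xi+2H\Xi).\tag{5.7}
$$

The function $\Xi=(3H)^{-1}dP/d\ln x$ does not depend on $\eta$. Where $u$ is constant, $\Xi\propto a^{-2}$ and the last bracket vanishes. On the compact transition interval, $\Xi$ is bounded away from zero and that bracket is bounded. Hence $G>0$ on all of $(0,x_i]$ for small enough $\eta$, as Result I requires.

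**The polynomial model (4.15).** Using the constraint $6\beta H\phi=\lambda(\phi^2-v^2)$, we find

$$
D=\frac\lambda2(\phi^2+v^2)+\frac{3\beta^2\phi^4}{2M^2}>0,\tag{5.8}
$$

$$
G=\lambda\phi^4\Big[c^2\Big(\frac1{q_E}-\frac{\phi^2}{2M^2}\Big)-\frac16\Big(1-\frac{v^2}{\phi^2}\Big)\Big]-2\beta\phi^2\dot\phi.\tag{5.9}
$$

By (2.7), $\dot\phi<0$ for any fluid with $h>0$. If $c\ge1$, $\phi_i\le M$ and $0<q_E\le1$, then $G\ge\lambda\phi^4/3>0$ through the radiation, matter and dark energy eras. This proves the stability statement of Result II.

By (5.1), the hypotheses on $q_E$ and $q_B$ hold, for example, when $a_2=a_3=0$, $0\le a_1<1$ and $\Lambda^2>|\dot\phi|$. At late times with $q_E=1$,

$$
c_s^2\to\frac{c_2(2-c_{14})}{c_{14}(2+3c_2)},
$$

which is the known Einstein-aether value [22] and provides a second check on (5.5).

## 6. Results and Discussions

For the Ricci coupling, absence of a ghost forces $H\le H_{\rm GR}$, and the exact identity (4.4) turns this into an optimal bound on the BER. The feasible region is (4.13). It contains high-scale scenarios, but it excludes the neutrino-mass operator with a cutoff above the temperature.

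The inequality (4.8) uses only the kinetics of Sec. 3 and $H\le H_{\rm GR}$. It therefore also applies to other theories with conserved radiation and slower expansion, such as those with $H^2+\alpha H^4=\rho/3M^2$ and $\alpha>0$ [8].

Coupling the current to the vector norm gives the observed BER from the neutrino-mass operator on a stable exact solution. At equal cutoff, the examples of Table III exceed the best possible Ricci yield by factors of about $6\times10^6$ and $10^{14}$. Table IV compares these results with the closest earlier work.

**TABLE IV.** Comparison with earlier studies.

| Work | Background | Freeze-out | Finding |
|---|---|---|---|
| Sultan et al. [16] | One EPN model, three assumed scale factors | Instantaneous | Ranges of $\Lambda$ at $T_D=2\times10^{16}$ GeV |
| Mandel [9] | Specified viscous or reacting plasmas in GR | Rate equation | Sign criteria and a bound by the supremum of the source |
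| Mandel [10] | Entropy-driven source | Fixed weight | Sharp bound at fixed entropy budget |
| This work, $\mathcal I=R$ | All stable special EPN models | Rate equation | Optimal bound and exact feasible region |
| This work, $\mathcal I=-A^2/2$ | Exact stable polynomial model | Rate equation, Weinberg operator | Observed BER with $M_*$ above $T_i$ |

The results have the following limits.

- They concern the minimally coupled theory. Non-minimal couplings can change the effective Planck mass and evade (2.9).
- They use one relaxing charge in an ideal radiation bath. Flavour effects and the trace anomaly, which is a separate source of $\dot R$ [4], are omitted.
- Stability is proved for the action (2.1), with the current as a spectator. For the Ricci coupling, the backreaction discussed in [11, 12] may impose further restrictions.
- Subluminality is not imposed, and values close to the limit (4.8) require an abrupt change in the expansion rate.
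- In the polynomial model the size of the asymmetry fixes one combination of couplings and is not predicted.
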